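\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sect}[2]{\bigskip\setcounter{equation}{0}%
\renewcommand{\theequation}{#1.\arabic{equation}}\begin{center}{\bf #2}\end{center}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\pl}{\partial}\newcommand{\ph}{\varphi}\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\Gamma}\newcommand{\La}{\Lambda}\newcommand{\la}{\lambda}
\newcommand{\tr}{\tilde\rho}\newcommand{\cA}{{\cal A}}\newcommand{\cM}{{\cal M}}
\newcommand{\diag}{{\rm diag}}\newcommand{\sgn}{{\rm sgn}}
\begin{document}

\begin{center}{\large\bf Which Classical Dyson Processes Satisfy Differential Equations?}\\[1ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tracy and Widom found closed systems of PDEs for the multi-time gap probabilities of the
Airy, Hermite, sine and Bessel processes, and left the Laguerre process open. We give one
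explicit cubic matrix system which covers all five, as well as non-intersecting Brownian
and Bessel bridges with arbitrary starting and ending points. Its independent variables are
all the end-points and all the times. We prove that it is completely integrable, and that
explicit initial data single out the solution giving the probability. For the remaining
classical processes, the Jacobi process with any parameters and Brownian motion on the
unitary group, we prove that no closed system exists: for almost all times, the three-time
gap probability satisfies no finite algebraic total system at all.
\end{abstract}

\sect{1}{I. Introduction}

When the entries of a matrix diffuse, its eigenvalues or singular values trace out
non-intersecting curves. Following Tracy and Widom \cite{TW} we speak of a {\it Dyson process}.
Hermitian matrices with Ornstein--Uhlenbeck entries give the {\it Hermite process} \cite{D},
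and rectangular complex matrices give the {\it Laguerre process}. Their scaling limits are
the Airy, sine and Bessel processes. The other classical examples have a compact state space.
They are the {\it Jacobi process} and the {\it circular process}, which is Dyson's Brownian
motion on the unitary group.

Choose $m$ times and, for each $k$, a finite union of intervals $X_k$. The {\it gap
probability} is the probability that for every $k$ the curves avoid $X_k$ at the $k$th time.
It is the Fredholm determinant of an $m\times m$ matrix kernel \cite{EM,TW}. For $m=1$ the
Hermite, Laguerre and Jacobi determinants are all governed by closed systems of PDEs in the
end-points \cite{TW94}, and for the sine and Airy kernels these systems were shown to be
completely integrable in \cite{JMMS,HTW}.

For general $m$, closed systems were obtained in \cite{TW} for the Airy, Hermite, sine and
Bessel processes. The Laguerre process was left open there. The Bessel system is not explicit,
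since it requires inverting a matrix whose determinant is only shown not to vanish
identically. The times enter as parameters. Complete integrability is raised as a question in
Remark~1 of that paper, and is verified for the Airy process with half-lines and $m\le3$.

Later work took several directions. Scalar PDEs were found by Adler and van Moerbeke for two
times \cite{AvM} and by Wang for the Airy process at any number of times \cite{W}. For Brownian
bridges there are such equations at several times with one starting point \cite{ADMV}, and at
one time with several starting points \cite{AMV}. Bertola and Cafasso \cite{BC} attached
Riemann--Hilbert problems and Lax pairs to the multi-time Airy and Pearcey determinants, and
Girotti \cite{G1,G2} gave Riemann--Hilbert problems for the Bessel and generalized Bessel
determinants. Matrix KP and related equations for growth models appear in \cite{QR,BPS,R}, and
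\cite{BPS} recovers the Airy ODEs of Tracy and Widom from a Lax pair. We know of no closed system for the
multi-time Laguerre process, and of no result excluding one for any process.

Our first result (Theorem 1) is a single explicit system, polynomial of degree three in one
unknown matrix. It holds for the Laguerre process with any $\alpha>-1$, for the four processes
treated in \cite{TW}, and for Brownian and Bessel bridges with arbitrary starting and ending
points. In particular the Hermite and Laguerre processes may start from any matrix. The times
are among the independent variables, and the number of curves does not appear. We then show
that the system is completely integrable for every $m$ (Theorem 2), and that explicit
initial data determine the relevant solution (Theorem 3).

The derivation uses the commutator method of \cite{TW}. There the Bessel case was hard for want
of a first-order commutator, and relations mixing the indices $\alpha$ and $\alpha+1$ were
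combined into second-order ones. We instead keep both indices, as the even and odd parts of one
kernel on the whole line. The Dunkl operator \cite{Du} then takes the place of $d/dx$, and the
Laguerre case is hardly more difficult than the Hermite case. In the Brownian case the
end-point equations are, for generic data, of the simply-laced isomonodromy type introduced by
Boalch \cite{B}. Our proof of integrability follows Jimbo, Miwa and Ueno \cite{JMU}.

By analogy with $m=1$ one would expect the Jacobi process to have a system too. Our last result
(Theorem 4) is that it does not, whatever the parameters and the number of curves, and that
neither does the circular process. So among the four classical processes, closed multi-time
systems exist exactly for Hermite and Laguerre.

Section II describes the kernels to which the method applies, and Section III checks the
examples. The system is derived in Section IV. Sections V and VI treat integrability and initial
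data. Section VII, which is independent of the others, treats the Jacobi and circular processes.

\sect{2}{II. Admissible kernels}

Fix $\beta>-1/2$ and put $\alpha=\beta-1/2$. The Brownian case is $\beta=0$. With
$Sf(x)=f(-x)$ we define
\[T=\frac d{dx}-\frac\beta x\,S,\qquad\text{so that}\qquad TS=-ST,\quad [T,x]=1+2\beta S.\]
All our functions are $|x|^\beta$ times a smooth function in each space variable, and $T$
preserves this class. Let $\chi$ be a step function, even if $\beta\ne0$. Then
$\int\chi\,(g\,Tf+f\,Tg)=-\int\chi'fg$ for functions that decay, the origin contributing
nothing because $2\beta+1>0$. Thus $T$ acts on a kernel from the right as $-T_y$, and
$[T,\chi]=\chi'$.

The kernel of $e^{tT^2/2}$ is (see \cite{Ro})
\[h_t(x,y)=\frac{\sqrt{|xy|}}{2t}\,e^{-(x^2+y^2)/2t}
\Big(I_\alpha(|xy|/t)+\sgn(xy)\,I_{\alpha+1}(|xy|/t)\Big).\]
For $\beta=0$ it is the Gauss kernel. Its even and odd parts are the symmetrized transition
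densities of the Bessel processes of indices $\alpha$ and $\alpha+1$. The recurrences for
$I_\alpha$ give
\begin{equation}t\,T_xh_t=-t\,T_yh_t=(y-x)\,h_t.\label{heat}\end{equation}

Given times $t_1<\cdots<t_m$, we consider matrix kernels
\[L_{ij}(x,y)=K(x,t_i;y,t_j)-{\bf 1}_{i<j}\,h_{t_j-t_i}(x,y).\]
Let $\chi=\diag(\chi_k)$, where the $\chi_k$ are step functions, even if $\beta\ne0$. The object
of study is
\[F=\det(I-L\chi).\]
For gap probabilities $\chi_k$ is the characteristic function of $X_k$.

We write $Y$ for the operator which at time $t$ equals $tT-x$. It preserves the heat equations
below, and by (\ref{heat}) both $T$ and $Y$ commute with the $h$ term of $L$. We call $K$
{\it admissible} if there are a row $\ph(x,t)$ and a column $\psi(y,s)$, each made of $d$
linearly independent functions, and constant $d\times d$ matrices $A_0,B_0$ with the following
properties.
\begin{enumerate}
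\item[(i)] $K(x,t;y,s)$ and $\ph$ are annihilated by $\pl_t+T_x^2/2$, while $K$ and $\psi$ are
annihilated by $\pl_s-T_y^2/2$.
\item[(ii)] $[T,K]=\ph A_0\psi$ and $[Y,K]=\ph B_0\psi$, and $\det(t_kA_0-B_0)\ne0$ for each $k$.
\item[(iii)] If $\beta\ne0$ then $K$ commutes with $S$, and $S\ph=\ph\sigma_0$,
$S\psi=-\sigma_0\psi$ for an involution $\sigma_0$ commuting with $A_0$ and $B_0$.
\item[(iv)] If the $\chi_k$ do not have compact support, there are positive continuous functions
$\omega_k$ such that
\[\omega_i(x)\,\omega_j(y)^{-1}\,T_x^aT_y^bL_{ij},\qquad \omega_i\,T^a\ph(\cdot,t_i),\qquad
\omega_j^{-1}\,T^b\psi(\cdot,t_j)\]
decay exponentially at infinity on the supports, for all $a,b$, locally uniformly in the times.
\end{enumerate}
The last condition only serves to justify the Fredholm series, and the differentiations and
integrations by parts below. When $\beta=0$, every term and condition involving $\sigma_0$, or its
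later extension $\sigma$, is to be dropped.

When $\beta\ne0$ we have $F=F_+F_-$, where $F_\pm$ are the determinants of the kernels
$L(x,y)\pm L(x,-y)$ on the positive half-line. The probability of interest will be $F_+$.

\head{Lemma 1} There is a constant matrix $\G_0$, anticommuting with $\sigma_0$, such that
\[(Y\ph)A_0-(T\ph)B_0=-\ph\,\G_0,\qquad A_0(\psi Y)-B_0(\psi T)=-\G_0\,\psi.\]

\head{Proof} Since $[Y,T]=1+2\beta S$ commutes with $K$, Jacobi's identity gives
$[Y,[T,K]]=[T,[Y,K]]$. By (ii) this reads
\[\big((Y\ph)A_0-(T\ph)B_0\big)\,\psi=\ph\,\big(A_0(\psi Y)-B_0(\psi T)\big).\]
Linear independence of the components gives both formulas. Applying $S$ to the first gives the
anticommutation.

\sect{3}{III. The Laguerre process and other examples}

{\it Bridges}. Consider $n$ non-intersecting Brownian bridges, or Bessel bridges of index
$\alpha$, on a time interval $(t_0,t_\infty)$ containing the $t_k$. Suppose $n_b$ of them end at
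the point $b$. Let $V$ be the span of the functions
\[T^j\,h_{t_\infty-t}(x,b),\qquad j<n_b.\]
In the Bessel case we include $-b$ along with $b$. For $b=0$ we then use
$\lim_{b\to0}|b|^{-\beta}h_{t_\infty-t}(x,b)$ and take $j<2n_0$. Define a space $V'$ of functions of
$(y,s)$ in the same way from the starting points, with $s-t_0$ for $t_\infty-t$.

The pairing $\int fg$ of $V$ with $V'$ does not depend on the time. It is nondegenerate by the
extended total positivity of the Gauss and Bessel kernels \cite{K}. Let
$K=\sum f_i(x,t)\,g_i(y,s)$ for dual bases, so that $K$ is a projection onto $V$. By \cite{EM},
$L$ is the correlation kernel of the Brownian bridges. In the Bessel case its even part is that
of the bridges of index $\alpha$, and its odd part is that of the bridges of index $\alpha+1$.

By (\ref{heat}) the operator $t_\infty T-Y$ multiplies $h_{t_\infty-t}(x,b)$ by $b$. Its commutator
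with $T$ is $-1-2\beta S$, so it preserves $V$. Likewise $t_0T-Y$ preserves $V'$ from the right.
Hence
\[(I-K)YK=t_\infty(I-K)TK,\qquad KY(I-K)=t_0\,KT(I-K).\]
Choose factorizations of minimal rank
\[(I-K)TK=\ph_+\psi_+,\qquad -KT(I-K)=\ph_-\psi_-.\]
The ranks $d_+$ and $d_-$ are at most the numbers of distinct ending and starting points, counting
$\pm b$ separately. Then (ii) holds with $\ph=(\ph_+,\ph_-)$, the corresponding $\psi$, and
\[A_0=I,\qquad B_0=t_\infty I_{d_+}\oplus t_0I_{d_-}.\]
The components of $\ph$ are independent because $\ph_-$ lies in $V$ and $K\ph_+=0$, and similarly for
$\psi$. Condition (i) is clear. Condition (iii) holds because $\ph_\pm\psi_\pm$ anticommute with $S$.
For (iv) take $4\log\omega_k=x^2\big((t_\infty-t_k)^{-1}-(t_k-t_0)^{-1}\big)$, which makes every entry
decay like a Gaussian.

\medskip
{\it The Hermite and Laguerre processes}. Let $H(t)$ be a matrix whose independent real coordinates are standard Brownian
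bridges from $0$ to $0$ on $(0,1)$. Put $t=(1+e^{-2\tau})^{-1}$. A comparison of covariances shows that
$H(t)/\sqrt{2t(1-t)}$ is the stationary Ornstein--Uhlenbeck process in $\tau$, normalized as in
\cite{TW}. The singular values of a complex $(n+\alpha)\times n$ Brownian matrix are non-intersecting
Bessel processes of index $\alpha$ \cite{KO}. So both processes are cases of the above, with $d=2$ and
\[A_0=I,\qquad B_0=\diag(1,0).\]
For the Hermite process $\beta=0$, and an eigenvalue $\la$ corresponds to $x=\sqrt{2t(1-t)}\,\la$. For
the Laguerre process
\[\beta=\alpha+\tfrac12,\qquad\sigma_0=\diag(1,-1),\qquad x=\pm\sqrt{2t(1-t)\la},\]
where $\la$ is a squared singular value. Starting from a fixed matrix corresponds to $t_0>0$ and
arbitrary starting points.

\medskip
{\it The Bessel and sine processes}. Let
\[e(x)=\sqrt{|x|}\,\big(J_\alpha(|x|)+i\,\sgn(x)J_{\alpha+1}(|x|)\big),\]
so that $Te=ie$. Set $f_z=e^{z^2t/2}e(zx)$, $g_z=e^{-z^2s/2}\,\overline{e(zy)}$ and
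$K=\frac14\int_{-1}^1f_z\,g_z\,dz$. The even part of $L$ is the extended Bessel kernel. For $\beta=0$,
$L$ itself is the extended sine kernel, with $t=2\tau$. We have $[T,K]=0$. Also $Yf_z=iT_zf_z$ and
$g_zY=-iT_zg_z$, so $[Y,K]=\frac i4(f_1g_1-f_{-1}g_{-1})$. Thus for bounded $X_k$ the kernel is
admissible with
\[\ph=(f_1,f_{-1}),\quad\psi=\tfrac i4(g_1,-g_{-1})^t,\quad A_0=0,\quad B_0=I,\quad
\sigma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]

{\it The Airy process}. Let $\beta=0$, $f(x,t)=e^{-xt/2-t^3/12}{\rm Ai}(x+t^2/4)$ and $g(y,s)=f(y,-s)$.
Set $K=\int_0^\infty f(x+z,t)\,g(y+z,s)\,dz$. Up to conjugation, $L$ is the extended Airy kernel in the
variables $\tau=t/2$ and $x+\tau^2$. Since $Yf=-f''$ and $gY=-g''$, we find $[T,K]=-fg$ and
$[Y,K]=f'g-fg'$. Thus
\[\ph=(f,f'),\quad\psi=(g,g')^t,\quad A_0=\begin{pmatrix}-1&0\\0&0\end{pmatrix},\quad
B_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\]
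and $\det(tA_0-B_0)=1$. If the $X_k$ are bounded below, (iv) holds with $\omega_k=e^{xt_k/2}$.

\sect{4}{IV. PDEs for admissible kernels}

We label the jumps of all the $\chi_k$ by $a=1,\ldots,N$ and call them end-points. The jump $a$ has
position $\xi_a$, time $t_a$ and size $\ep_a$. If $\beta\ne0$ then $\bar a$ denotes the jump at $-\xi_a$ at
the same time. Our matrices have size $d+N$. We set
\[A=A_0\oplus I,\qquad B=B_0\oplus\diag(t_a),\qquad\xi=0\oplus\diag(\xi_a),\qquad J=I+2\beta\sigma,\]
where $\sigma$ is the direct sum of $\sigma_0$ and the permutation $a\mapsto\bar a$. Let $\Pi_k$ be the
projection onto the end-points at time $t_k$. The unknown is a matrix $\G$ in the affine space
\[\cM=\{\G:\ \Pi_k\G\Pi_k=\xi\Pi_k\text{ for all }k,\ \ \sigma\G=-\G\sigma\}.\]

Fix $k$, and write $\Pi=\Pi_k$ and $C=t_kA-B$. By (ii), $C$ is invertible on the range of $I-\Pi$. Let
$\La$ be its inverse there, extended by zero. We define
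\[p=-\Pi\G\La,\qquad q=\La\G\Pi,\qquad p'=(\xi pA-p\G)\La,\qquad q'=\La(Aq\xi-\G q).\]
We also define a matrix $w=\Pi w\Pi$ with zero diagonal by
\[w_{ab}=\frac{(p\G-\beta\sigma)_{ab}}{\xi_a-\xi_b}\qquad(a\ne b,\ t_a=t_b=t_k).\]
Let $E=\Pi E$ be a diagonal matrix, anticommuting with $\sigma$, and let $\pl_E$ be the derivative in the
end-points for which $\pl_E\xi=E$. The system is
\begin{align}
\pl_E\G&=JE+\big(Ep-AqE+[E,w]\big)\,\G-\G\,\big(EpA-qE+[E,w]\big),\label{s1}\\
2\,\pl_{t_k}\G&=J(Aq-pA)-\big(p'-Aq'+pAq-Aqp\big)\,\G+\G\,\big(p'A-q'+pAq-qpA\big).\label{s2}
\end{align}

To describe the solution, let $R=(I-L\chi)^{-1}L$, so that $R=L+L\chi R=L+R\chi L$. Put
\[Q=(I+R\chi)\ph,\qquad\tilde Q=\psi(I+\chi R),\qquad u=\psi\chi Q.\]
Evaluation at $\xi_a$ always includes the choice of the time $t_a$. Define
\begin{equation}r=\begin{pmatrix}u&\tilde Q(\xi_b)\\ \ep_aQ(\xi_a)&\ep_aR(\xi_a,\xi_b)\end{pmatrix},\qquad
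\G=(\G_0\oplus0)+\xi+ArB-BrA.\label{Gdef}\end{equation}

\head{Theorem 1} {\it Let $K$ be admissible and $F\ne0$. Then the matrix $\G$ of (\ref{Gdef}) lies in
$\cM$ and satisfies (\ref{s1}) and (\ref{s2}) for every $k$. For an end-point $a$ at time $t_k$ put
\[H_a=(p'\G)_{aa}+\sum_b(\xi_b-\xi_a)\,w_{ab}\,w_{ba}.\]
If $\beta=0$ then $\pl\log F/\pl\xi_a=H_a$. If $\beta\ne0$ and $\xi_a>0$ then}
\begin{equation}\frac{\pl\log F_\pm}{\pl\xi_a}=H_a\pm w_{a\bar a}-\frac{\beta(\beta\mp1)}{2\xi_a}.\label{logF}\end{equation}

The matrix $r$ anticommutes with $\sigma$, by (iii) and $\ep_{\bar a}=-\ep_a$. Also
$(ArB-BrA)_{ab}=(t_b-t_a)r_{ab}$. Hence $\G\in\cM$. For the rest we introduce the row
$\Phi=(Q,\ R(\cdot,\xi_b))$ and the column $\Psi=(\tilde Q,\ \ep_aR(\xi_a,\cdot))^t$.

\head{Lemma 2} We have $[T,R]=\Phi A\Psi$ and $[Y,R]=\Phi B\Psi$. At time $t_k$,
\begin{equation}(T\Phi)\,C=\Phi\,(xA-\G),\qquad C\,(\Psi T)=(yA-\G)\,\Psi.\label{ode}\end{equation}

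\head{Proof} Commuting an operator $G$ with $R=L+L\chi R$ gives
\begin{equation}[G,R]=(I+R\chi)[G,L](I+\chi R)+R\,[G,\chi]\,R.\label{com}\end{equation}
Now $[T,\chi]=\sum\ep_a\delta_{\xi_a}$ and $[Y,\chi]=\sum t_a\ep_a\delta_{\xi_a}$, so (ii) gives the first
two formulas.

Let $(G,\hat G)$ be $(T,A)$ or $(Y,B)$. Write $r_{\cdot0}$ for the first $d$ columns of $r$ and
$r_{\cdot b}$ for column $b$. Then
\begin{gather*}
GQ=(I+R\chi)G\ph+[G,R]\chi\ph+R[G,\chi]\ph=(I+R\chi)G\ph+\Phi\hat G\,r_{\cdot0},\\
(GR)(\cdot,\xi_b)=(RG)(\cdot,\xi_b)+\Phi\hat G\,r_{\cdot b}.
\end{gather*}
We combine these to form $(Y\Phi)A-(T\Phi)B$. In the first $d$ columns we use Lemma~1, and in column $b$ we
use $Y-t_bT=-x$ at time $t_b$. The result is $-\Phi\G$, which at time $t_k$ is the first half of
(\ref{ode}). The second half follows in the same way from
\[\tilde QG=(\psi G)(I+\chi R)-r_{0\cdot}\,\hat G\Psi,\qquad
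\ep_a(RG)(\xi_a,\cdot)=\ep_a(GR)(\xi_a,\cdot)-r_{a\cdot}\,\hat G\Psi.\]

\head{Proof of Theorem 1} Let $\rho_n$ be the matrix whose row $a$ is $\ep_a(T^n\Phi)(\xi_a)$ when
$t_a=t_k$ and is zero otherwise. Let $\tr_n$ be the matrix whose column $b$ is $(\Psi T^n)(\xi_b)$ when
$t_b=t_k$ and is zero otherwise. Thus $\rho_0=\Pi r$ and $\tr_0=r\Pi$. The definition of $\G$, the relations
(\ref{ode}), and the result of applying $T$ to (\ref{ode}) give in turn
\begin{align}
\rho_0C&=\xi\Pi-\Pi\G,& C\tr_0&=\G\Pi-\xi\Pi,\label{j0}\\
\rho_1C&=\xi\rho_0A-\rho_0\G,& C\tr_1&=A\tr_0\xi-\G\tr_0,\label{j1}\\
\rho_2C&=(\xi\rho_1+\rho_0J)A-\rho_1\G,& C\tr_2&=A(\tr_1\xi-\tr_0J)-\G\tr_1.\label{j2}
\end{align}
Put $v=\Pi r\Pi$. From (\ref{j0}) we get $\rho_0=p+v$ and $\tr_0=q+v$. Then (\ref{j1}) and
$[T,R]=\Phi A\Psi$ give
\begin{equation}\begin{gathered}
{}[\xi,v]=p\G\Pi,\qquad\rho_1(I-\Pi)=p'+vp,\\
(I-\Pi)\tr_1=q'-qv,\qquad\Pi(\rho_1-\tr_1)\Pi=v^2+pAq.\end{gathered}\label{blocks}\end{equation}
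In particular $w$ is the off-diagonal part of $v+\frac\beta2\sigma\xi^{-1}\Pi$. Here $\xi^{-1}$ is the
inverse on the end-point block, and is needed only when $\beta\ne0$. We shall also use the identity
$A\nu B-B\nu A=C\nu A-A\nu C$, valid for any matrix $\nu$.

A variation of $\chi$ produces $\delta R=R\,\delta\chi\,R$. The same rule applies to $Q$, $\tilde Q$ and $u$,
because $\left(\begin{smallmatrix}u&\tilde Q\\Q&R\end{smallmatrix}\right)$ is obtained from
$\left(\begin{smallmatrix}0&\psi\\ \ph&L\end{smallmatrix}\right)$ as $R$ is from $L$, with $\chi$ extended
by zero. We have $\pl_E\chi=-\sum E_{aa}\ep_a\delta_{\xi_a}$ and $d/dx=T+\beta x^{-1}S$. So with
$Z=\beta\sigma\xi^{-1}E$,
\[\pl_Er=E\rho_1-\tr_1E-\tr_0E\rho_0+[r,Z].\]
Now $\pl_E\G=E+C(\pl_Er)A-A(\pl_Er)C$. The term $[r,Z]$ contributes
$[\G-\xi,Z]=[\G,Z]+2\beta\sigma E$. For the other terms we use (\ref{j0}) and (\ref{j1}), and obtain
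\[\pl_E\G=JE+(E\rho_0-A\tr_0E-Z)\,\G-\G\,(E\rho_0A-\tr_0E-Z).\]
Since $[E,v]-Z=[E,w]$, this is (\ref{s1}).

Next let $G$ be $-T^2/2$ at time $t_k$ and zero at the other times. By (i) we have $\pl_{t_k}L=[G,L]$,
$\pl_{t_k}\ph=G\ph$ and $\pl_{t_k}\psi=-\psi G$. By (\ref{com}), $\pl_{t_k}R=[G,R]-R[G,\chi]R$, and the same
holds for the bordered kernel. Since $[T^2,\chi]=T\chi'+\chi'T$, this gives
\[2\,\pl_{t_k}r=\tr_2-\rho_2+\tr_1\rho_0+\tr_0\rho_1.\]
As $\pl_{t_k}B=\Pi$, we have $\pl_{t_k}\G=A\tr_0-\rho_0A+C(\pl_{t_k}r)A-A(\pl_{t_k}r)C$. Substituting
(\ref{j0})--(\ref{j2}) gives
\[2\,\pl_{t_k}\G=(A\tr_0-\rho_0A)(2I-J)-(\rho_1-A\tr_1-A\tr_0\rho_0)\,\G
+\G\,(\rho_1A-\tr_1-\tr_0\rho_0A).\]
The first term equals $J(Aq-pA)$, since $Aq-pA$ anticommutes with $\sigma$. When (\ref{blocks}) is inserted
in the other two, every term containing $v$ cancels. What is left is (\ref{s2}).

Finally, the formula $\delta\log F=-{\rm Tr}\,(R\,\delta\chi)$ shows that the required derivative is $v_{aa}$
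if $\beta=0$, and $v_{aa}\pm v_{a\bar a}$ otherwise. Multiply the first relation of (\ref{j2}) on the right
by $\Pi$ and use (\ref{blocks}). This gives
\[0=[\xi,\rho_1\Pi]+vJ-p'\G\Pi-v\,[\xi,v],\]
whose diagonal entries are
\[v_{aa}=(p'\G)_{aa}+\sum_b(\xi_b-\xi_a)v_{ab}v_{ba}-2\beta v_{a\bar a}.\]
Substituting $v_{a\bar a}=-v_{\bar aa}=w_{a\bar a}+\beta/2\xi_a$ completes the proof.

\medskip
As a check, take the Airy kernel with $m=1$, $t_1=0$ and $X_1=(\xi,\infty)$. Write $Q(\xi)=(Q_1,Q_2)$. Then
(\ref{s1}) becomes
\[\dot Q_1=Q_2-u_{11}Q_1,\quad\dot Q_2=(\xi-2u_{12})Q_1+u_{11}Q_2,\quad
\dot u_{11}=-Q_1^2,\quad\dot u_{12}=-Q_1Q_2,\]
which is the familiar system leading to Painlev\'e II \cite{TW94}.

\sect{5}{V. Integrability}

We now forget the kernel and regard (\ref{s1}) and (\ref{s2}) as equations in their own right. The
independent variables range over the region where the $t_k$ are distinct, $\det(t_kA_0-B_0)\ne0$, and
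end-points at the same time are distinct.

\head{Theorem 2} {\it Let $A_0$ and $B_0$ be any $d\times d$ matrices commuting with the involution
$\sigma_0$. The system (\ref{s1}), (\ref{s2}) is completely integrable: every initial value in $\cM$ extends
to a unique local solution.}

\head{Proof} We must show that the vector fields respect the conditions defining $\cM$ and that they commute.
These are rational identities in $A_0$ and $B_0$, so it is enough to treat a dense set of pairs. The equations
are unchanged when $A,B,\G$ are replaced by $gAh,\,gBh,\,g\G h$, where $g$ and $h$ act only on the first $d$
indices and commute with $\sigma$. We may therefore assume that $A=I$ and that $B_0$ is diagonal, with entries
distinct from each other and from the $t_k$. Then $\sigma_0$ is diagonal too. Set
\[\cA(z)=-zB+\G-\beta\sigma/z,\]
and let $\hat\xi$ be the diagonal part of $\G$. In this proof a dot denotes $d/dz$.

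There are a unique formal series $W=I+W_1/z+\cdots$ and a unique diagonal matrix $\theta$ with
\begin{equation}W^{-1}\cA W-W^{-1}\dot W=\cA_0:=-zB+\hat\xi+\theta/z,\label{formal}\end{equation}
and they depend rationally on the data. This is the usual formal reduction \cite{Wa}: split by the
eigenvalues of $B$, split each block by the distinct eigenvalues of $\xi$, and remove the diagonal terms of
order $z^{-2}$. If $\beta\ne0$ then $\cA(-z)=-\sigma\cA(z)\sigma$, so by uniqueness $W(-z)=\sigma W(z)\sigma$.

To $\delta=\pl_E$ attach $\Theta=zE$, and to $\delta=\pl_{t_k}$ attach $\Theta=-z^2\Pi/2$. Write
$M=W\Theta W^{-1}=M_++M_-$, where $M_+$ is the polynomial part. By (\ref{formal}),
\begin{equation}\dot M_++[M_+,\cA]=W\dot\Theta W^{-1}-\dot M_--[M_-,\cA].\label{lax}\end{equation}
The left side is a polynomial, because $M_+(0)$ commutes with $\sigma$, and its constant term anticommutes
with $\sigma$. The right side shows that this polynomial has the form $-z\,\delta B+\G_1$. It also shows that,
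on each eigenspace of $B$, the diagonal block of $\G_1$ is that of $\delta\xi$. So setting $\delta\cA$ equal to
(\ref{lax}) defines a vector field which respects $\cM$.

This vector field is the one in our system. The terms of orders $1$ and $z^{-1}$ in (\ref{formal}) give
\[\G=\hat\xi+[B,W_1],\qquad\Pi W_1(I-\Pi)=-p,\qquad(I-\Pi)W_1\Pi=-q,\]
and show that $-w$ is the off-diagonal part of $\Pi W_1\Pi$. For $\delta=\pl_E$ we get
$M_+=zE+Ep-qE+[E,w]$, and the constant term of (\ref{lax}) is (\ref{s1}). For $\delta=\pl_{t_k}$ let
$P=W\Pi W^{-1}$. The relations $\dot P=[\cA,P]$ and $P^2=P$ give
\[P=\Pi+(p-q)z^{-1}+(p'-q'+pq-qp)z^{-2}+\cdots.\]
Here $M=-z^2P/2$, and the constant term of (\ref{lax}) is (\ref{s2}).

Now write $\delta W=-M_-W+W\Xi$, where $\Xi=O(z^{-1})$. Differentiating (\ref{formal}) and comparing with
(\ref{lax}) gives
\[\dot\Xi+[\Xi,\cA_0]+\delta\theta/z=0.\]
Any two diagonal entries of $-zB+\hat\xi$ differ by a nonzero polynomial, so the off-diagonal entries of $\Xi$
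vanish. So do the diagonal ones, since $\dot\Xi=O(z^{-2})$. Hence $\delta W=-M_-W$.

For two such fields, with matrices $M$ and $M'$, it follows that $\delta M'=-[M_-,M']$ and
$\delta'M=-[M'_-,M]$. Therefore
\[[\delta,\delta']\,W=\big([M_-,M']-[M'_-,M]-[M_-,M'_-]\big)_-W=[M,M']_-W=0.\]
Since $\G=\hat\xi+[B,W_1]$, the fields commute on $\G$.

\sect{6}{VI. Initial data}

Let $\chi_k$ be the characteristic function of a finite union of disjoint compact intervals, which avoid
$0$ if $\beta\ne0$. In the examples of Section III, the gap probabilities for other unions of intervals are
limits of these. Contract each interval about its midpoint by a factor $s\in(0,1]$. The sum over $k$ of the
equations (\ref{s1}) then becomes an ODE in $s$. Let $c_a$ be the midpoint of the interval ending at $\xi_a$.
Let $\G(0)$ be given by (\ref{Gdef}) with $\xi_a=c_a$ and
\[r=\begin{pmatrix}0&\psi(c_b)\\ \ep_a\ph(c_a)&\ep_aL(c_a,c_b)\end{pmatrix}.\]

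\head{Theorem 3} {\it For small $s>0$ the matrix (\ref{Gdef}) is the only solution in $\cM$ of this ODE with
$\G(s)=\G(0)+O(s)$.}

\medskip
The determinants equal $1$ at $s=0$, and in all our examples they are analytic in $s$ on $[0,1]$. So this
solution and Theorem 1 determine them.

\head{Proof} Since $R=L+O(s)$, the matrix (\ref{Gdef}) has the stated behavior. The blocks $\Pi_k\G\Pi_k$ are
prescribed, so we delete them and denote what remains by $\gamma$. Put
$\mu(\gamma)=-\sum_k\Pi_k\gamma\La_k\gamma\Pi_k$. Let $\nu(\gamma)$ be obtained from $\mu(\gamma)$ by keeping
only the entries $a,b$ for which $\xi_a$ and $\xi_b$ are the two ends of one interval. For such a pair
$(E_{aa}-E_{bb})/(\xi_a-\xi_b)=1/s$, and no other denominator vanishes at $s=0$. So the ODE has the form
\[s\,\frac{d\gamma}{ds}=[\nu(\gamma),\gamma]+s\,f(s,\gamma),\]
with $f$ smooth up to $s=0$.

Let $\gamma_0$ be the initial value. By the first relation of (\ref{blocks}), the $2\times2$ diagonal block of
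$\mu(\gamma_0)$ belonging to each interval is zero. Hence $\nu(\gamma_0)=0$, and the linearization of the first
term at $\gamma_0$ is ${\cal N}\Delta=[d\nu(\Delta),\gamma_0]$. The matrix $\eta=d\nu(\Delta)$ is supported on
these $2\times2$ blocks, so it commutes with every $\Pi_k$ and $\La_k$. Therefore
$d\mu([\eta,\gamma_0])=[\eta,\mu(\gamma_0)]$, whose $2\times2$ diagonal blocks are again zero. This shows that
${\cal N}^2=0$.

We can thus choose a norm in which $\|{\cal N}\|<1/2$. The difference $\Delta$ of two solutions satisfies
$s\,d\Delta/ds=({\cal N}+O(s))\Delta$. So for small $s$ and $0<\epsilon<s$ we have
$\|\Delta(s)\|\le(s/\epsilon)^{1/2}\|\Delta(\epsilon)\|$. Since $\Delta(\epsilon)=O(\epsilon)$, letting
$\epsilon\to0$ gives $\Delta=0$.

\sect{7}{VII. The Jacobi and circular processes}

The notation of this section is independent of what came before. For the Jacobi process let
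$\omega(x)=x^a(1-x)^b$ on $(0,1)$, where $a,b>-1$, and put $s=a+b+1$. Let $p_k$ $(k\ge0)$ be the orthonormal
polynomials for $\omega$, and let ${\cal L}=\omega^{-1}\pl_x\,x(1-x)\omega\,\pl_x$. For the circular process
with $n$ curves let $\omega=1/2\pi$ on $(-\pi,\pi)$, and put $s=0$ if $n$ is odd and $s=1$ if $n$ is even. Let
$p_k=e^{i(k+s/2)x}$ $(k\in{\bf Z})$ and ${\cal L}=\pl_x^2+s^2/4$. In both cases
\[{\cal L}p_k=-\la_kp_k,\qquad\la_k=k(k+s).\]
The heat kernel with respect to $\omega$ is $h_\tau(x,y)=\sum e^{-\tau\la_k}p_k(x)\overline{p_k(y)}$.

We take the stationary process with $n$ curves at the times $0$, $\tau$ and $(1+\mu)\tau$, and the intervals
\[X_1=(x,x'),\qquad X_2=(\eta_0,\eta),\qquad X_3=(z,z').\]
By the Karlin--McGregor formula (see \cite{HW} for the circle), the gap probability is a positive constant
times
\begin{equation}F=\det\big\langle p_k,\,(1-\chi_1)\,G\,(1-\chi_3)\,p_l\big\rangle,\qquad
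G=h_\tau(1-\chi_2)h_{\mu\tau},\label{FJ}\end{equation}
where $k$ and $l$ index the $n$ lowest eigenvalues. This expression is analytic in the six end-points, whatever
their order.

By a {\it closed system} for $F$ we mean finitely many analytic functions of the end-points with the following
property: their first derivatives, and those of $\log F$, are algebraic over the field which they and the
end-points generate. This includes the systems of \cite{TW} and of Section IV. The size and the coefficients of
the system may depend in any way on $n$ and on the times. If there is a closed system then $F$ is of {\it finite
type}, meaning that $F$ and all its partial derivatives generate a field of finite transcendence degree over
${\bf C}$.

\head{Theorem 4} {\it Consider the circular process, or the Jacobi process with any $a,b>-1$. Let $n\ge1$ and let
$\mu>0$ be irrational. For all but countably many $\tau>0$, the function $F$ is not of finite type, and so it has no
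closed system.}

\medskip
The proof isolates from $F$ a double series whose terms have denominators $k+l+s$. We then show that no
differential equation can produce these denominators.

Functions of finite type form a field, closed under differentiation. An analytic function of finite type remains
so when restricted to a linear subspace, because a ring homomorphism cannot raise the transcendence degree. Call a
function of several variables {\it $x$-finite} if its derivatives in $x$ alone generate a field of finite
transcendence degree. Equivalently, it satisfies an algebraic ODE in $x$ with constant coefficients. These functions
also form a field. It contains the functions of finite type, those independent of $x$, and all solutions of linear
ODEs in $x$ whose coefficients and right side lie in it.

Here is the double series. In the Jacobi case let $\ell_k$ be the leading coefficient of $p_k$. The map
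$V\mapsto\omega^{-1}(x(1-x)\omega V)'$ is a bijection from the polynomials onto the polynomials of mean zero. It
raises degree $j-1$ to degree $j$ and multiplies the leading coefficient by $-(j+s)$. Hence
\[\int_0^\eta p_kp_l\,\omega=\delta_{kl}\int_0^\eta p_0^2\,\omega+\eta(1-\eta)\,\omega(\eta)\,V_{kl}(\eta),\]
where $V_{00}=0$ and otherwise $V_{kl}$ has leading term $-\ell_k\ell_l\,\eta^{k+l-1}/(k+l+s)$. With $Q=e^{-\tau}$ we set
\begin{equation}g=\sum_{k,l\ge0}Q^{\la_k+\mu\la_l}\,p_k(x)\,V_{kl}(\eta)\,p_l(z).\label{gJ}\end{equation}
In the circular case we set
\begin{equation}g=\sum_{k+l+s\ne0}Q^{\la_k+\mu\la_l}\,x^kz^l\,\frac{\eta^{k+l+s}-1}{k+l+s},\label{gC}\end{equation}
where $x,\eta,z$ now stand for $e^{ix},e^{-i\eta},e^{iz}$. On compact sets the factors multiplying the powers of $Q$
grow at most exponentially in $k$ and $l$. So these series converge and are analytic in all variables for $\tau>0$.

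\head{Lemma 3} If $F$ is of finite type for a given $\tau$, then $g$ is $x$-finite for that $\tau$.

\head{Proof} Differentiate (\ref{FJ}) in $x'$ and $z'$, and set $x'=x$, $z'=z$. The result is
\begin{equation}\omega(x)\,\omega(z)\,\big(D_0\,G(x,z)+D_1\big).\label{two}\end{equation}
Here $D_0=\sum C_{kl}\,\overline{p_k(x)}\,p_l(z)$, where the $C_{kl}$ are the cofactors of the matrix
$\langle p_k,Gp_l\rangle$. That matrix is invertible, so $D_0\not\equiv0$. The term $D_1$ is a polynomial in the
entries of that matrix and in $\overline{p_k(x)}$, $p_l(z)$, $(Gp_l)(x)$ and $(\overline{p_k}G)(z)$.

First take $X_2$ empty. Then $G=h_{(1+\mu)\tau}$, and $D_0$ and $D_1$ are of finite type, so $h_{(1+\mu)\tau}$ is of
finite type. Taking $X_3$ empty instead, and letting $X_2$ play its role, shows that $h_\tau$ is of finite type.

For general $X_2$, the function $Gp_l$ is a linear combination of $p_l$ and
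\[I_l(x)=\int_{X_2}h_\tau(x,y)\,p_l(y)\,\omega(y)\,dy.\]
By Green's formula, $({\cal L}+\la_l)I_l$ is a combination of $h_\tau(x,y)$ and $\pl_yh_\tau(x,y)$ at $y=\eta_0$ and
$y=\eta$, with coefficients independent of $x$. So $I_l$ is $x$-finite, and by (\ref{two}) so is $G$. Therefore
\[h_{(1+\mu)\tau}-G=\int_{\eta_0}^\eta h_\tau(x,y)\,h_{\mu\tau}(y,z)\,\omega(y)\,dy\]
satisfies an algebraic ODE in $x$ with constant coefficients. The equation persists as $\eta_0\to0$. Expand both heat
kernels, using $h_{\mu\tau}(y,z)=h_{\mu\tau}(z,y)$. The integral from $0$ to $\eta$ becomes a function of $\eta$ times
$h_{(1+\mu)\tau}(x,z)$, plus a nonzero factor of finite type times $g$. The lemma follows.

\medskip
Next we pass to a formal series with two new indeterminates $\kappa,\kappa'$. In the Jacobi case let
$c_i(\kappa)=\ell_{\kappa+i}^2/\ell_\kappa^2$. For large integers $\kappa$ this is a nonzero rational function of
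$\kappa$, because $\ell_{k+1}^2/\ell_k^2$ is rational in $k$. In the circular case let $c_i=1$. Define
\[\hat g=\sum_{i,j\in{\bf Z}}Q^{i^2+\mu j^2}\,y^i\,\frac{c_i(\kappa)\,c_j(\kappa')}{\kappa+\kappa'+s+i+j}.\]
This is a formal series in $Q$ with coefficients in ${\bf C}(\kappa,\kappa')[y,y^{-1}]$. We write $\vartheta$ for
$x\pl_x$ or $y\pl_y$.

\head{Lemma 4} If $g$ is $x$-finite for uncountably many $\tau$, then there is a nonzero polynomial $P$ with constant
coefficients such that $P(\hat g,\vartheta\hat g,\vartheta^2\hat g,\ldots)=0$.

\head{Proof} Discard the countably many $\tau$ for which $g$ may vanish identically. For each remaining $\tau$ in question,
$f=\vartheta^2\log g$ satisfies an algebraic ODE in $\vartheta$ with constant coefficients. Differentiate such an equation of
least order and degree. This shows that all the $\vartheta^jf$ lie in a field finitely generated over ${\bf Q}$. So $f$ also
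satisfies an equation with rational coefficients.\footnote{This observation goes back to Ritt and Gourin \cite{RG}.} There
are only countably many of these, so one of them holds for uncountably many $\tau$.

Clearing denominators gives a relation $P(g,\vartheta g,\ldots)=0$, which by analyticity holds for all $\tau>0$. The
polynomial $P$ is nonzero and homogeneous. Since it comes from an equation for $\vartheta^2\log g$, replacing $g$ by
$cx^\kappa g$ only multiplies its value by a power of $cx^\kappa$. By uniqueness for Dirichlet series, the relation holds as
an identity of formal series in $Q$ whose coefficients are Laurent polynomials in $x,\eta,z$.

Fix $M>0$. For large integers $\kappa,\kappa'$ substitute
\[\eta=Q^{-M},\qquad x=y\,Q^{M-2\kappa-s},\qquad z=Q^{M-\mu(2\kappa'+s)}.\]
This is legitimate because the exponents $\la_k+\mu\la_l$ grow quadratically and the degrees only linearly. With
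$k=\kappa+i$ and $l=\kappa'+j$ we have
\[Q^{\la_k+\mu\la_l}\,x^k\eta^{k+l}z^l=y^\kappa\,Q^{-\kappa^2-\mu\kappa'^2}\cdot y^i\,Q^{i^2+\mu j^2}.\]
In (\ref{gJ}), lowering the degree in $x$, $\eta$ or $z$ raises the exponent of $Q$ by at least $M$. In (\ref{gC}), the terms
coming from the $-1$ have relative exponent $i^2+\mu j^2+M(\kappa+\kappa'+s+i+j)$, which is at least $M$ for large
$\kappa,\kappa'$. Pairs $(i,j)$ that do not occur in $g$ have $i^2+\mu j^2\ge M$.

So in both cases $g$ becomes a nonzero constant times a power of $Q$ times $y^\kappa(\hat g+O(Q^M))$. Hence the coefficients of
$P(\hat g,\vartheta\hat g,\ldots)$ of order less than $M$ vanish for all large integers $\kappa,\kappa'$. They are rational in
$\kappa,\kappa'$, so they vanish identically. As $M$ is arbitrary, the lemma is proved.

\head{Lemma 5} If $\mu$ is irrational there is no such polynomial $P$.

\head{Proof}\footnote{Controlling denominators by the linearized equation is an idea of Hurwitz \cite{Hu}.} Suppose there is one,
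and choose it of least total degree. Let $P_r$ be its partial derivative in the argument $\vartheta^r\hat g$, evaluated at
$\hat g$. By minimality the $P_r$ are not all zero. Let $Q^\nu$ be the lowest power of $Q$ occurring in any of them, and let $b_r$
be its coefficient in $P_r$.

For a large integer $N$ consider the line $\kappa+\kappa'+s+N=0$. The $c_i(\kappa)$ and $c_j(\kappa')$ do not vanish identically or
have a pole along it, and the $b_r$ have no pole along it. So the terms of $\hat g$ with a pole along the line are those with
$i+j=N$. Among these the exponent $i^2+\mu j^2$ has a unique minimum $e_N$. It is attained at the integer $i_N$ nearest to
$\mu N/(1+\mu)$.

Write $\hat g=g_0+g_1$, where $g_0$ consists of the terms of order less than $e_N$. Since $e_N>\nu$ for large $N$, Taylor's formula
gives
\[0=P(g_0,\vartheta g_0,\ldots)+Q^\nu\sum_rb_r\,\vartheta^rg_1+(\text{terms of order}>\nu+e_N).\]
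The first term has no pole along the line. We take the residue along the line in the coefficient of $Q^{\nu+e_N}$, and find that
\[\sum_rb_r(\kappa,-\kappa-s-N,y)\;i_N^{\,r}=0\]
for all large $N$.

The points $(N,i_N)$ with $N$ large lie on no algebraic curve. To see this, write a polynomial vanishing at them as
$\sum_jN^jf_j(\delta_N)$, where $\delta_N=i_N-\mu N/(1+\mu)$. Its top coefficient $f_j$ must vanish at every limit point of
$\delta_N$. These limit points fill an interval because $\mu$ is irrational, so the polynomial is zero. After clearing the
denominators of the $b_r$, we conclude that every $b_r$ is zero. This is a contradiction.

\medskip
Theorem 4 follows from Lemmas 3, 4 and 5.

\head{Remark} For the circular process, three is the least number of times for which the theorem holds. With two times, the entries
of the determinant are built from exponentials and iterated integrals of exponentials times a theta function, and these are of
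finite type. We do not decide the two-time case of the Jacobi process here, nor the three-time case when $\mu$ is rational or
$\tau$ lies in the exceptional countable set.

\begin{thebibliography}{99}\small
\bibitem{ADMV} M. Adler, J. Del\'epine, P. van Moerbeke and P. Vanhaecke, {\it A PDE for non-intersecting Brownian motions and applications}, arXiv:0911.0152.
\bibitem{AvM} M. Adler and P. van Moerbeke, {\it PDEs for the joint distributions of the Dyson, Airy and sine processes}, Ann. Probab. {\bf 33} (2005).
\bibitem{AMV} M. Adler, P. van Moerbeke and D. Vanderstichelen, {\it Non-intersecting Brownian motions leaving from and going to several points}, arXiv:1005.1303.
\bibitem{BPS} J. Baik, A. Prokhorov and G. L. F. Silva, {\it Differential equations for the KPZ and periodic KPZ fixed points}, arXiv:2208.11638.
\bibitem{BC} M. Bertola and M. Cafasso, {\it Riemann--Hilbert approach to multi-time processes: the Airy and the Pearcey cases}, Physica D {\bf 241} (2012).
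\bibitem{B} P. Boalch, {\it Simply-laced isomonodromy systems}, Publ. Math. IH\'ES {\bf 116} (2012), arXiv:1107.0874.
\bibitem{Du} C. F. Dunkl, {\it Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989).
\bibitem{D} F. J. Dyson, {\it A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. {\bf 3} (1962).
\bibitem{EM} B. Eynard and M. L. Mehta, {\it Matrices coupled in a chain: I. Eigenvalue correlations}, J. Phys. A {\bf 31} (1998).
\bibitem{G1} M. Girotti, {\it Riemann--Hilbert approach to gap probabilities for the Bessel process}, arXiv:1306.5663.
\bibitem{G2} M. Girotti, {\it Gap probabilities for the generalized Bessel process: a Riemann--Hilbert approach}, arXiv:1309.7015.
\bibitem{HTW} J. Harnad, C. A. Tracy and H. Widom, {\it Hamiltonian structure of equations appearing in random matrices}, arXiv:hep-th/9301051.
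\bibitem{HW} D. G. Hobson and W. Werner, {\it Non-colliding Brownian motions on the circle}, Bull. London Math. Soc. {\bf 28} (1996).
\bibitem{Hu} A. Hurwitz, {\it Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique}, Ann. Sci. \'Ecole Norm. Sup. {\bf 6} (1889).
\bibitem{JMMS} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, {\it Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D {\bf 1} (1980).
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, {\it Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D {\bf 2} (1981).
\bibitem{K} S. Karlin, {\it Total Positivity}, Stanford Univ. Press, 1968.
\bibitem{KO} W. K\"onig and N. O'Connell, {\it Eigenvalues of the Laguerre process as non-colliding squared Bessel processes}, Electron. Commun. Probab. {\bf 6} (2001).
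\bibitem{QR} J. Quastel and D. Remenik, {\it KP governs random growth off a one dimensional substrate}, Forum Math. Pi {\bf 10} (2022).
\bibitem{RG} J. F. Ritt and E. Gourin, {\it An assemblage-theoretic proof of the existence of transcendentally transcendental functions}, Bull. Amer. Math. Soc. {\bf 33} (1927).
\bibitem{R} C. A. Rodriguez, {\it Non-abelian Hirota--Miwa equations for the KPZ universality class}, arXiv:2608.02772.
\bibitem{Ro} M. R\"osler, {\it Generalized Hermite polynomials and the heat equation for Dunkl operators}, Comm. Math. Phys. {\bf 192} (1998).
\bibitem{TW94} C. A. Tracy and H. Widom, {\it Fredholm determinants, differential equations and matrix models}, Comm. Math. Phys. {\bf 163} (1994).
\bibitem{TW} C. A. Tracy and H. Widom, {\it Differential equations for Dyson processes}, Comm. Math. Phys. {\bf 252} (2004), arXiv:math/0309082.
\bibitem{W} D. Wang, {\it A PDE for the multi-time joint probability of the Airy process}, arXiv:0711.3797.
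\bibitem{Wa} W. Wasow, {\it Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.
\end{thebibliography}

\end{document}
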